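# All cumulants of random analytic varieties in the unit ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massaneda and Pridhnani computed the variance of the volume, in a large ball, of the zero hypersurface of a hyperbolic Gaussian analytic function of intensity $L$. They found a change of regime at $L=n/2$. We extend their theorem to every codimension and every cumulant: the $p$-th cumulant changes regime at $L=n(1-1/p)$. We also determine the limit law for every $L>0$ and give an exact variance formula in every codimension. The main tool is a bound on joint cumulants of local statistics in terms of the shortest closed tour through their locations.

## 1. Introduction

Let $\mathbb B$ be the unit ball of $\mathbb C^n$, $n\ge1$, and let $\sigma$ be the uniform probability measure on $S=\partial\mathbb B$. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and
$$\omega=-dd^c\log(1-|z|^2),\qquad \mu=\omega^n,\qquad \theta(z,w)=\frac{(1-|z|^2)(1-|w|^2)}{|1-\langle z,w\rangle|^2}=\frac1{\cosh^2d(z,w)} .$$
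Thus $d$ is the complex hyperbolic distance, and we write $B(x,R)$ for its balls. Let $\varphi_x$ be the standard involution exchanging $0$ and $x$. Throughout,
$$B_r=\{|z|<r\},\qquad \rho=r^2,\qquad \varepsilon=1-r^2,\qquad (s)_m=\Gamma(s+m)/\Gamma(s).$$

Fix $1\le k\le n$ and intensities $L_1,\dots,L_k>0$. With independent standard complex Gaussians $\zeta_{j,\alpha}$, let
$$f_j(z)=\sum_\alpha \zeta_{j,\alpha}\sqrt{(L_j)_{|\alpha|}/\alpha!}\;z^\alpha,\qquad Z=\{f_1=\dots=f_k=0\},$$
$$V(\phi)=\int_Z\phi\,\omega^{n-k},\qquad V_r=V(1_{B_r}).$$
So $V_r$ is $(n-k)!$ times the invariant volume of $Z\cap B_r$. For $k=n$ it is the number of common zeros in $B_r$. Set
$$L=\min_jL_j,\qquad \Lambda=L_1\cdots L_k,\qquad \nu=\#\{j:L_j=L\}.$$
Then $\mathbb EV_r=\Lambda\mu(B_r)=\Lambda(\rho/\varepsilon)^n$.

### Previous results

For $k=1$, Buckley [B] ($n=1$) and Massaneda–Pridhnani [MP] ($n\ge2$) gave an integral formula for $\operatorname{Var}V_r$. They showed that, as $r\to1$, it is asymptotic to an explicit multiple of $\varepsilon^{-2(n-L)}$, $\varepsilon^{-n}\log(1/\varepsilon)$ or $\varepsilon^{-n}$, according as $L<n/2$, $L=n/2$ or $L>n/2$.

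For $n=1$, Buckley and Nishry [BN] proved a central limit theorem when $L\ge1/2$, and mean-square convergence to a non-Gaussian limit when $L<1/2$. For $n=L=1$ the zeros are determinantal and the exact law of $V_r$ is known [PV].

In higher codimension, Shiffman–Zelditch [SZ] obtained variance asymptotics and Guo [Gu] recently obtained central limit theorems. Both concern high powers of a line bundle on a compact manifold. This is the analogue of $L\to\infty$, where correlations decay rapidly and no transition occurs.

Higher cumulants have been studied for the planar Gaussian entire function [NS] and for real Euclidean fields [Ga, AGLS]. The latter papers prove an analogue of Theorem 1(c) below, under nondegeneracy assumptions that fail for holomorphic fields.

### New results

Write $\kappa_p$ for the $p$-th cumulant and $\kappa(\cdot,\dots,\cdot)$ for joint cumulants.

**Theorem 1 (all cumulants).** Let $p\ge2$ and $r\to1$.

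(a) If $L<n(1-1/p)$, then
$$\kappa_p(V_r)\sim\nu(-\Lambda)^p(p-1)!\,\Big[\sum_{m\ge0}\frac{(n)_m}{m!}\Big(\frac{(L)_m}{(n)_m}\Big)^p\Big]\,\varepsilon^{-p(n-L)} .$$

(b) If $L=n(1-1/p)$, then
$$\kappa_p(V_r)\sim\nu(-\Lambda)^p(p-1)!\,\frac{\Gamma(n)^{p-1}}{\Gamma(L)^p}\,\varepsilon^{-n}\log\frac1\varepsilon .$$

(c) If $L>n(1-1/p)$, then $\varepsilon^n\kappa_p(V_r)$ has a finite limit $c_p$. For $p=2$ this limit is positive.

Call a relatively compact Borel set $A\subset\mathbb B$ *$M$-regular* if:

- for every $x\in\mathbb B$, the set $\varphi_x(A)$ has Euclidean perimeter at most $M$ in $B(0,1)$;
- for every $x\in A$, we have $\mu(A\cap B(x,1))\ge1/M$.

**Theorem 2 (limit laws).**

(a) If $L\ge n/2$, then $(V_r-\mathbb EV_r)/\sqrt{\operatorname{Var}V_r}\to N(0,1)$ in law and in all moments.

(b) If $L<n/2$, then, almost surely and in $p$-th mean for every $p<\infty$,
$$\varepsilon^{n-L}(V_r-\mathbb EV_r)\longrightarrow W:=-\Lambda\sum_{j:L_j=L}\ \sum_\alpha\frac{(L)_{|\alpha|}}{(n)_{|\alpha|}}\big(|\zeta_{j,\alpha}|^2-1\big).$$
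The limit has negative third cumulant, so it is not Gaussian.

(c) Let $L>n/2$, and let $A$ run through any sequence of $M$-regular sets with $\mu(A)\to\infty$. Then $\operatorname{Var}V(1_A)\asymp\mu(A)$, and $V(1_A)$ satisfies the central limit theorem.

**Theorem 3 (exact variance).** Define
$$\Psi(t)=\sum_{\emptyset\ne J\subset\{1,\dots,k\}}\Big(\prod_{j\in J}\frac{t^{L_j}}{1-t^{L_j}}\Big)\sum_{l=0}^{|J|-1}\binom{|J|-1}{l}\binom{n-1}{l}^{-1}t^l .$$
For $0<r<1$,
$$\operatorname{Var}V_r=(\mathbb EV_r)^2\int_S\Psi\Big(\frac{\varepsilon^2}{|1-\rho\xi_1|^2}\Big)\frac{|1-\xi_1|^2}{|1-\rho\xi_1|^2}\,d\sigma(\xi).$$
If $L>n/2$ and $\Psi(t)=\sum_s\psi_st^s$ is the expansion in real powers of $t$, then
$$c_2=\Lambda^2\sum_s\psi_s\,\frac{\Gamma(n)\,\Gamma(2s-n)\,(2s+n(n-1))}{2^{2s-n+2}\,\Gamma(s+1)^2}.$$

Call a real Borel function $\phi$ an *$M$-test function at $x$* if it vanishes outside $B(x,1)$, $|\phi|\le M$, and $\phi\circ\varphi_x$ has Euclidean total variation at most $M$. Let
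$$\mathcal T(x_1,\dots,x_p)=\min_{\pi\in\mathfrak S_p}\sum_{i\in\mathbb Z/p}d(x_{\pi(i)},x_{\pi(i+1)})$$
be the length of the shortest closed tour through the points.

**Theorem 4 (clustering).** If $p\ge2$ and $\phi_i$ is an $M$-test function at $x_i$, then
$$|\kappa(V(\phi_1),\dots,V(\phi_p))|\le C\,e^{-L\,\mathcal T(x_1,\dots,x_p)},$$
where $C$ depends only on $n,p,M$ and the intensities.

The variance formula and the $r\to1$ theorem of [MP] are the case $k=1$, $p=2$ of Theorems 1 and 3. To my knowledge, Theorem 1 is new for $k\ge2$, and for $p\ge3$ it is new even in the disc, apart from $L=1$. Theorem 2 is new for $n\ge2$, even for hypersurfaces. We do not claim that $c_p\neq0$ for $p\ge3$.

The thresholds have a simple source. The numbers $(L)_m/(n)_m$, with multiplicities $(n)_m/m!$, are the eigenvalues of the form $\int_S|g|^2d\sigma$ on the Hilbert space with kernel $(1-\langle z,w\rangle)^{-L}$. They are $p$-summable exactly when $L<n(1-1/p)$. For $n=1$, $p=2$ this mechanism was identified in [BN].

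**Borrowed ideas.** The use of Wiener chaos follows [ST, BN]. That evenness leads to 2-edge-connected graphs in cumulant bounds appears in [Ga, AGLS]. Decoupling parameters in a covariance come from cluster expansions [GJ]. Section 6 follows the bipotential method of [SZ]. The main additional ingredient is Lemma 7, which lets us differentiate in these parameters although $V(\phi)$ need not be continuous in the coefficients.

Below, $\|\cdot\|_p$ is the norm in $L^p(\mathbb P)$. Constants may always depend on $n$ and the intensities.

## 2. Local estimates and the second chaos

For $s>0$ let $\mathcal H_s$ be the Hilbert space with orthonormal basis $e_\alpha=\sqrt{(s)_{|\alpha|}/\alpha!}\,z^\alpha$. The $e_\alpha$ are also orthogonal on $S$, and by [R, 1.4.9],
$$\int_S|e_\alpha|^2d\sigma=(s)_{|\alpha|}/(n)_{|\alpha|}.\tag{1}$$
By the identities in [R, 2.2.2],
$$U_yg=(1-|y|^2)^{s/2}(1-\langle\cdot,y\rangle)^{-s}\,g\circ\varphi_y$$
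is a unitary involution of $\mathcal H_s$. Hence $U_yf_j$, with $s=L_j$, has the law of $f_j$, and the law of $Z$ is invariant under automorphisms.

The *$m$-jet at $y$* is the standard complex Gaussian vector of coefficients of $e_\alpha$, $|\alpha|\le m$, in $U_yf_1,\dots,U_yf_k$. Let $\mathbb E_{y,m}$ denote conditioning on it.

We use the following facts on Wiener chaos [J].

- Chaos projections commute with $\mathbb E_{y,m}$.
- The projection $\Pi$ onto the second chaos satisfies $\|\Pi X\|_p\le C_p\|X\|_2$.
- The operator $P_tX(\zeta)=\mathbb E'X(t\zeta+\sqrt{1-t^2}\,\zeta')$, with $\zeta'$ an independent copy, multiplies the $j$-th chaos by $t^j$.

Let $Z_0=\mathbb B$ and $Z_j=\{f_1=\dots=f_j=0\}$. Sard's theorem, applied to the constant coefficient of $f_j$, shows that $f_j$ almost surely vanishes transversally on $Z_{j-1}$. Put $\hat f_j=(1-|z|^2)^{L_j/2}f_j$. Each $\hat f_j(z)$ is a standard complex Gaussian, and $|\mathbb E\hat f_j(z)\overline{\hat f_j(w)}|^2=\theta(z,w)^{L_j}$. For a smooth compactly supported form $\Theta$, the Poincaré–Lelong formula reads
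$$\int_{Z_j}\Theta=\int_{Z_{j-1}}\big(L_j\,\omega\wedge\Theta+\log|\hat f_j|^2\,dd^c\Theta\big).\tag{2}$$
By induction $\mathbb E[Z_j]=L_1\cdots L_j\,\omega^j$ as currents. In particular $\|V(\phi)\|_1\le\Lambda\int|\phi|\,d\mu$.

**Lemma 5.** Let $1\le p<\infty$.

(i) $\|V(1_K)\|_p<\infty$ for every compact $K\subset\mathbb B$.

(ii) Let $\phi$ be an $M$-test function at $x$, let $d(x,y)\le D$, and let $X$ be $V(\phi)$ or $\Pi V(\phi)$. Then
$$\|X\|_p\le C,\qquad\|X-\mathbb E_{y,m}X\|_p\le Ce^{-cm},$$
with $C,c>0$ depending only on $p,M,D$.

*Proof.* (i) In (2) take $\Theta=\psi\omega^{n-j}$, with $\psi\ge1_K$ smooth and compactly supported. We have $\pm dd^c\psi\le C\omega$, and $\|\log|\hat f_j(z)|^2\|_p$ is a finite constant. Minkowski's inequality, conditionally on $Z_{j-1}$, gives
$$\Big\|\int_{Z_j\cap K}\omega^{n-j}\Big\|_p\le C\Big\|\int_{Z_{j-1}\cap\operatorname{supp}\psi}\omega^{n-j+1}\Big\|_p .$$
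Induct on $j$.

(ii) By the facts above it suffices to treat $X=V(\phi)$. By invariance we may take $y=0$, with $\phi$ supported in a fixed compact set and of uniformly bounded variation. The first bound follows from (i).

Obtain $f_j'$ from $f_j$ by independently resampling the coefficients with $|\alpha|>m$, and define $V'$ accordingly. On a fixed compact set, $\|\hat f_j(z)-\hat f_j'(z)\|_3\le Ce^{-c_1m}$. Since
$$\big|\log|a|-\log|b|\big|\le|a-b|(|a|^{-1}+|b|^{-1})\quad\text{and}\quad\|1/\hat f_j(z)\|_{3/2}<\infty,$$
we get $\|\log|\hat f_j(z)|-\log|\hat f'_j(z)|\|_1\le Ce^{-c_1m}$.

Replace the functions one at a time. At each step apply (2) on the common zero set of the other $k-1$ functions, which is independent of $(f_j,f_j')$. For smooth $\psi$ supported in the compact set, this gives
$$\|V(\psi)-V'(\psi)\|_1\le C\|\psi\|_{C^2}e^{-c_1m}.$$

Mollifying $\phi$ at a small scale $h$ gives $\psi$ with $\|\psi\|_{C^2}\le Ch^{-2}$ and $\int|\phi-\psi|\,d\mu\le Ch$. With $h\asymp e^{-c_1m/3}$ we obtain $\|V(\phi)-V'(\phi)\|_1\le Ce^{-c_1m/3}$. Interpolation with the bound on $2p$-th moments gives $\|V(\phi)-V'(\phi)\|_p\le Ce^{-cm}$. Finally $\mathbb E_{0,m}V(\phi)=\mathbb E[V'(\phi)\mid f_1,\dots,f_k]$, so Jensen's inequality finishes the proof. ∎

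We will often use the following consequence of (i). If uniformly bounded functions $\phi_i$, supported in a fixed compact set, converge to $\phi$ in $L^1(\mu)$, then $\|V(\phi_i)-V(\phi)\|_p\to0$ for every $p$.

Next we compute $Q_r:=\Pi V_r$. Since $V(\phi)$ is unchanged when a single $f_j$ changes sign, $\Pi V(\phi)=\sum_j\Pi\,\mathbb E[V(\phi)\mid f_j]$. Also $\Pi\log|\hat f_j(z)|^2=|\hat f_j(z)|^2-1$. Using (2) with $f_j$ placed last, we obtain
$$\Pi V(\phi)=\sum_j\frac{\Lambda}{L_j}\int\phi\;dd^c|\hat f_j|^2\wedge\omega^{n-1}.\tag{3}$$
This holds first for smooth $\phi$, and then by approximation for bounded compactly supported $\phi$.

For a $(1,0)$-form $a=\sum a_i\,dz_i$ we have, on $\partial B_r$,
$$\frac1{2\pi i}\,a\wedge\omega^{n-1}=(\rho/\varepsilon)^{n-1}\Big(\sum z_ia_i\Big)\,d\sigma .\tag{4}$$
Indeed, the two sides are proportional by unitary invariance. The constant is found by applying Stokes' theorem to $a=-\partial\log(1-|z|^2)$.

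Since $dd^cv=d(\frac1{2\pi i}\partial v)$, (4) gives
$$\int_{B_r}dd^cv\wedge\omega^{n-1}=\rho^n\varepsilon^{1-n}\frac d{d\rho}\int_Sv(\sqrt\rho\,\xi)\,d\sigma(\xi).$$
With (1) and (3), this yields
$$Q_r=-\Lambda\sum_j\varepsilon^{L_j-n}\sum_\alpha\frac{(L_j)_{|\alpha|}}{(n)_{|\alpha|}}\,w_{j,|\alpha|}\,(|\zeta_{j,\alpha}|^2-1),\qquad w_{j,m}=\rho^{m+n-1}\Big(\rho-\frac{m\varepsilon}{L_j}\Big).\tag{5}$$

**Lemma 6.** Parts (a) and (b) of Theorem 1 hold for $Q_r$. If $L>n/2$, then $\operatorname{Var}Q_r\ge c\varepsilon^{-n}$ for $r$ near $1$. If $L<n/2$, then $\|\varepsilon^{n-L}Q_r-W\|_p\le C_p\varepsilon^c$, with $c>0$ independent of $p$.

*Proof.* Since $\kappa_p(|\zeta|^2)=(p-1)!$,
$$\kappa_p(Q_r)=(-\Lambda)^p(p-1)!\sum_j\varepsilon^{-p(n-L_j)}\sum_mb_{j,m}w_{j,m}^p,\tag{6}$$
where
$$b_{j,m}=\frac{(n)_m}{m!}\Big(\frac{(L_j)_m}{(n)_m}\Big)^p\sim\frac{\Gamma(n)^{p-1}}{\Gamma(L_j)^p}\,m^{n-1-p(n-L_j)} .$$
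Moreover $|w_{j,m}|\le Ce^{-m\varepsilon/2}$ and $|w_{j,m}-1|\le C\min\{1,(m+1)\varepsilon\}$.

If $p(n-L_j)>n$, the inner sum in (6) tends to $\sum_mb_{j,m}$. If $p(n-L_j)=n$, it is asymptotic to $\Gamma(n)^{p-1}\Gamma(L_j)^{-p}\log(1/\varepsilon)$. Otherwise the whole $j$-th term is $O(\varepsilon^{-n})$. This proves the first claim.

For the second, take $p=2$ and keep the terms with $L_j=L$ and $m\le c/\varepsilon$. For $p=2$, the third claim follows from the bound on $|w_{j,m}-1|$ when $L_j=L$, and from the three cases above when $L_j>L$. It extends to all $p$ because the variables lie in the second chaos. ∎

## 3. Jets at separated points

**Lemma 7.** For $q\ge2$ and $\delta>0$ there are $R,C$ with the following property. If $y_1,\dots,y_q$ have mutual distances at least $R$, then for **every** $m\ge0$ the covariance matrix $\Sigma=(\Sigma_{ab})_{a,b\le q}$ of the $m$-jets at these points satisfies
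$$\Sigma\ge C^{-1}e^{-\delta m}\,\mathrm{Id},\qquad \|\Sigma_{ab}\|\le Ce^{\delta m}e^{-Ld(y_a,y_b)}\quad(a\ne b).$$

*Proof.* By independence it suffices to treat one function $f$, of intensity $s\ge L$. Fix $\tau<1$, to be chosen close to $1$. Let $T_m$ denote the Taylor polynomial of degree $m$ at $0$. By (1), for $g$ holomorphic near $\{|z|\le\tau\}$,
$$\|T_mg\|_{\mathcal H_s}^2\le C(m+1)^n\tau^{-2m}\int_S|g(\tau\xi)|^2d\sigma(\xi).\tag{7}$$

The entries of $\Sigma_{ab}$ are the coefficients of $e_\alpha(z)\overline{e_\beta(w)}$ in $\mathbb E\,U_{y_a}f(z)\overline{U_{y_b}f(w)}$. For $|z|,|w|\le\tau$ the modulus of this function is at most
$$C_\tau\,\theta(\varphi_{y_a}z,\varphi_{y_b}w)^{s/2}\le C'_\tau e^{-sd(y_a,y_b)}.$$
Applying (7) in both variables gives $\|\Sigma_{ab}\|\le C_\tau(m+1)^n\tau^{-2m}e^{-sd(y_a,y_b)}$.

For the lower bound, note that $\Sigma$ is the Gram matrix of the vectors $U_{y_a}e_\alpha$, $|\alpha|\le m$. For fixed $a$ these form an orthonormal basis of the orthogonal complement $E_a$ of the functions vanishing to order at least $m+1$ at $y_a$. Let $v=\sum_b v_b$ with $v_b\in E_b$. We bound $\|v_a\|$ in terms of $\|v\|$. After applying $U_{y_a}$ we may assume $y_a=0$.

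For $b\ne a$ write $y_b=t\xi$ with $t=|y_b|$, and put
$$h_b(z)=\langle\varphi_{y_b}(z),\xi\rangle=\frac{t-\langle z,\xi\rangle}{1-t\langle z,\xi\rangle}.$$
For $R$ large in terms of $\tau$, we have $|h_b|\ge\tau$ on $\{|z|\le\tau\}$.

Multiplication by $h_b^N$ is unitarily equivalent, through $U_{y_b}$ and a rotation, to multiplication by $z_1^N$. This has norm at most $C\sqrt N$, because
$$\frac{\|z_1^Nz^\alpha\|^2}{\|z^\alpha\|^2}=\frac{(\alpha_1+1)_N}{(s+|\alpha|)_N}\le\max\Big\{1,\frac{N!}{(s)_N}\Big\}\le CN .$$

Set $H=\prod_{b\ne a}h_b^{m+1}$ and $g=H\,T_m(v_a/H)$. Then $g-v_a\perp E_a$, and $g\perp E_b$ for $b\ne a$. Hence $\langle g,v\rangle=\|v_a\|^2$. By (7), the multiplier bound, and $\sup_{|z|\le\tau}|v_a|\le C_\tau\|v_a\|$,
$$\|g\|\le C_\tau(m+1)^{(n+q)/2}\tau^{-qm}\|v_a\|.$$
Therefore $\sum_a\|v_a\|^2\le C_\tau(m+1)^{n+q}\tau^{-2qm}\|v\|^2$. Choosing $\tau$ with $\tau^{-2q}<e^\delta$ proves both claims. ∎

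## 4. The clustering estimate

For points $x_1,\dots,x_p$ put
$$\ell_i=\min_{j,l\ne i}\tfrac12\big(d(x_i,x_j)+d(x_i,x_l)-d(x_j,x_l)\big)\ge0,$$
where $j=l$ is allowed. Theorem 4 follows from the case $I=\emptyset$ of the next result.

**Proposition 8.** Let $p\geq2$, let $\phi_i$ be an $M$-test function at $x_i$, and let $I\subset\{1,\dots,p\}$. For $i\in I$ let $X_i=(1-\Pi)V(\phi_i)$. For $i\notin I$ let $X_i$ be either $V(\phi_i)$ or $\Pi V(\phi_i)$. Then
$$|\kappa(X_1,\dots,X_p)|\le C_{p,M}\exp\Big(-L\,\mathcal T(x_1,\dots,x_p)-L\sum_{i\in I}\ell_i\Big).$$

*Proof.* We may centre the $X_i$. They are even functions of the coefficients. Thus for $i\in I$, the variable $X_i$ has only chaos components of order at least $4$.

**Step 1: clusters.** Put $N=2^{p+1}$. For $D\ge1$ let $c(D)$ be the exponent in Lemma 5(ii) for the $2p$-th moment. Put $\delta(D)=c(D)/(4N)$, and let $R(D)$ be a radius for which Lemma 7 holds with this $\delta$ and all $2\le q\le p$. Define $D_1=1$ and $D_{l+1}=\max\{2D_l,R(D_l)\}$.

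For some $l\le\binom p2+1$, no distance $d(x_i,x_j)$ lies in $(D_l,D_{l+1}]$. Fix this $l$, and write $D=D_l$, $c=c(D)$, $\delta=\delta(D)$. The relation $d(x_i,x_j)\le D$ is an equivalence relation on the indices. Call its classes *clusters*, and choose points $y_1,\dots,y_q$, one from each. They are $R(D)$-separated. Only finitely many values of $D$ can occur, so the constants below are uniform.

A *cut* is an unordered partition $A$ of the set of clusters into two nonempty parts. Put $o_A=4$ if one part consists of a single cluster $\{i\}$ with $i\in I$, and put $o_A=2$ otherwise. Then $\sum_Ao_A\le N$.

Call a multigraph on the clusters *admissible* if at least $o_A$ edges cross each cut $A$. Give the edge $ab$ length $d(y_a,y_b)$, and let $\mathcal L$ be the least total length of an admissible multigraph. We claim that
$$|\kappa(X_1,\dots,X_p)|\le Ce^{-L\mathcal L}.\tag{8}$$
If $q=1$, then $\mathcal L=0$ and (8) follows from the moment bounds. Assume $q\ge2$.

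**Step 2: differentiating in the covariance.** Fix $m$. Let $Y_i$ be an even function of the $m$-jet at the chosen point of the cluster of $i$, with $\|Y_i\|_{2p}<\infty$. For $i\in I$ assume that $Y_i$ has only chaos components of order at least $4$.

For a real symmetric $q\times q$ matrix $\lambda$ with unit diagonal, put $\Sigma(\lambda)=(\lambda_{ab}\Sigma_{ab})$. Suppose that $\lambda$ is positive semidefinite. The Schur product theorem, applied to $\Sigma-C^{-1}e^{-\delta m}\mathrm{Id}$, gives
$$\Sigma(\lambda)\ge C^{-1}e^{-\delta m}\,\mathrm{Id}.$$

Let $g_\lambda(\zeta)$ be the complex Gaussian density with covariance $\Sigma(\lambda)$, and let $\mathcal K(\lambda)$ be the joint cumulant of the $Y_i$ under it. Each individual jet remains standard Gaussian. By Hölder's inequality, every product $\prod_{i\in B}Y_i$ therefore has $L^2(g_\lambda)$-norm at most $\prod_{i\in B}\|Y_i\|_{2p}$. In particular $\mathcal K$ is smooth wherever $\Sigma(\lambda)>0$, and its derivatives are obtained by differentiating the density.

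For an edge $e=ab$ write $\partial_e=\partial/\partial\lambda_{ab}$, and put
$$M_e=\Sigma(\lambda)^{-1/2}\,(\partial_e\Sigma(\lambda))\,\Sigma(\lambda)^{-1/2}.$$
By Lemma 7, $\|M_e\|\le Ce^{2\delta m}e^{-Ld(y_a,y_b)}$.

Since $\Sigma(\lambda)$ is affine in $\lambda$, the derivative $\partial_{e_1}\cdots\partial_{e_j}\log g_\lambda$ is a universal linear combination of terms $\operatorname{tr}M'$ and $\langle M'\eta,\eta\rangle$. Here $M'$ is a product of $M_{e_1},\dots,M_{e_j}$ in some order, and $\eta=\Sigma(\lambda)^{-1/2}\zeta$ is a standard Gaussian vector of dimension $O((m+1)^n)$. So for a multigraph $G$ with at most $N$ edges, and $\partial^G=\prod_{e\in G}\partial_e$,
$$\|\partial^Gg_\lambda/g_\lambda\|_{L^2(g_\lambda)}\le C\prod_{e\in G}\big((m+1)^n\|M_e\|\big).$$
Cauchy–Schwarz and the Leibniz rule, applied to the moment–cumulant formula, give
$$|\partial^G\mathcal K(\lambda)|\le Ce^{3N\delta m}\,e^{-L\,\mathrm{length}(G)}\prod_i\|Y_i\|_{2p}.\tag{9}$$

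**Step 3: one parameter for each cut.** For $t=(t_A)$ with $|t_A|\le1$, set
$$\lambda_{ab}(t)=\prod_{A\text{ separates }a,b}t_A,\qquad F(t)=\mathcal K(\lambda(t)).$$
The matrix $\lambda(t)$ is positive semidefinite, being a Schur product of such matrices, one for each cut. Also $F(1,\dots,1)=\kappa(Y_1,\dots,Y_p)$.

If $t_A=0$, the two sides of $A$ are independent, so $F=0$. Replacing $t_A$ by $-t_A$ amounts to changing the sign of the jets on one side, so $F$ is even in $t_A$. Thus $F=O(t_A^2)$ as $t_A\to0$.

Suppose one side of $A$ is the cluster $\{i\}$ with $i\in I$. The law with parameter $t_A$ is obtained from the law with $t_A=1$ by replacing the jet $\zeta$ of this cluster by $t_A\zeta+\sqrt{1-t_A^2}\,\zeta'$. In every moment this replaces $Y_i$ by $P_{t_A}Y_i$, and $\|P_{t_A}Y_i\|_2\le t_A^4\|Y_i\|_2$. Hence $F=O(t_A^4)$.

So $F$ vanishes to order at least $o_A$ on each face $t_A=0$. Taylor's formula in each variable in turn gives
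$$|F(1,\dots,1)|\le\sup_{0\le t_A\le1}\Big|\Big(\prod_A\partial_{t_A}^{o_A}\Big)F\Big|.$$

Expand the derivative by the chain rule. Each term is a bounded multiple of some $\partial^G\mathcal K$, where $G$ has at most $N$ edges. In that term, each differentiation $\partial_{t_A}$ is assigned to an edge $ab$ of $G$ and acts on $\lambda_{ab}(t)$. Now $\lambda_{ab}$ is affine in $t_A$, and does not depend on it unless $A$ separates $a$ and $b$. The term therefore vanishes unless the $o_A$ differentiations in $t_A$ go to distinct edges crossing $A$. Only admissible $G$ remain, and (9) gives
$$|\kappa(Y_1,\dots,Y_p)|\le Ce^{3cm/4}e^{-L\mathcal L}\prod_i\|Y_i\|_{2p}.\tag{10}$$

**Step 4: summing over $m$.** For $i$ in cluster $a$, put $X_i^m=\mathbb E_{y_a,m}X_i$ and $X_i^{-1}=0$. Conditioning preserves evenness and the condition on chaos components. By Lemma 5 and multilinearity,
$$\kappa(X_1,\dots,X_p)=\sum_{m\ge0}\sum_{i=1}^p\kappa\big(X_1^m,\dots,X_{i-1}^m,\,X_i^m-X_i^{m-1},\,X_{i+1}^{m-1},\dots,X_p^{m-1}\big),$$
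and $\|X_i^m-X_i^{m-1}\|_{2p}\le Ce^{-cm}$. Applying (10) to each term proves (8).

**Step 5: from graphs to tours.** The space $(\mathbb B,d)$ is Gromov hyperbolic. By Gromov's tree approximation theorem [GH, Ch. 2, Thm. 12], there are points $x_i'$ in a finite metric tree $T$ with $|d_T(x_i',x_j')-d(x_i,x_j)|\le C_p$. We may assume that $T$ is their convex hull. Let $|T|$ be its total length. Walking around $T$ shows that $\mathcal T\le2|T|+C$.

Let $T_i$ be the segment from $x_i'$ to the convex hull of the other marked points. Then $|T_i|=\ell_i+O(1)$.

Take a shortest admissible multigraph, and join each remaining $x_i$ to the chosen point of its cluster by two edges. The resulting graph has length at most $\mathcal L+2pD$, and it crosses every bipartition of $\{1,\dots,p\}$ at least twice. Map its edges to geodesics in $T$.

Apart from finitely many exceptions, a point of $T$ splits the marked points into two nonempty sets, so it is covered at least twice. If it lies on $T_i$, where $i\in I$ and $\{i\}$ is a cluster, it is covered at least four times. It lies on at most two of the $T_i$. Finally, if $\{i\}$ is not a cluster, then $\ell_i\le D$. Hence
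$$\mathcal L\ge2|T|+\sum_{i\in I}\ell_i-C\ge\mathcal T+\sum_{i\in I}\ell_i-C'.$$
Together with (8), this proves the proposition. ∎

## 5. Cumulants and limit laws

**Lemma 9.** Let $s>0$, $\gamma\ge0$, $s+\gamma<n$ and $I\subset\{1,\dots,p\}$. Then
$$\int_{B_r^p}\exp\Big(-s\mathcal T-2\gamma\sum_{i\in I}\ell_i\Big)d\mu^p\le C\varepsilon^{-n}\sum_{j\ge0:\ 2^j\le3/\varepsilon}2^{j(p(n-s)-n-\gamma|I|/2)}.$$

*Proof.* Write $x_i=|x_i|\xi_i$ and
$$h_i=\frac{1-|x_i|^2}{\varepsilon}\ge1,\qquad E_{ij}=\frac{|1-\langle x_i,x_j\rangle|}{\varepsilon},\qquad D_{ij}=1+\frac{|1-\langle\xi_i,\xi_j\rangle|}{\varepsilon}.$$
Then $E_{ij}\ge D_{ij}/3$ and $e^{d(x_i,x_j)}\asymp E_{ij}/\sqrt{h_ih_j}$. By [R, 5.1.2], $E_{jl}\le2(E_{ij}+E_{il})$. It follows that
$$e^{-\mathcal T}\le C\prod_ih_i\prod_{e\in\mathcal C}D_e^{-1},\qquad e^{-2\ell_i}\le\frac{Ch_i}{\min_{j\ne i}D_{ij}},$$
where $\mathcal C$ is an optimal tour.

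Let $G$ be a minimum spanning tree for the weights $\log D_{ij}$, and let $D_*=\max_{e\in G}D_e$. Deleting a heaviest edge of $G$ defines a cut across which every edge has $D_e\ge D_*$. The tour $\mathcal C$ crosses this cut, and deleting a crossing edge leaves a spanning tree. Thus
$$\prod_{e\in\mathcal C}D_e\ge D_*\prod_{e\in G}D_e.$$

Each vertex $i$ meets an edge of $G$ with $D_e=\min_{j\ne i}D_{ij}$. Choosing one for each $i\in I$ gives a set $G'$ of at least $|I|/2$ edges. So the integrand is at most
$$C\prod_ih_i^{s+\gamma}\cdot D_*^{-s}\prod_{e\in G}D_e^{-s}\prod_{e\in G'}D_e^{-\gamma}.$$

Sum over the finitely many possible pairs $(G,G')$. Since
$$d\mu=n\varepsilon^{-n}(1-h\varepsilon)^{n-1}h^{-n-1}\,dh\,d\sigma,\tag{11}$$
the radial integrations contribute $O(\varepsilon^{-np})$. By [R, 5.1.4], $\sigma\{\xi_2:D_{12}<t\}\le C(\varepsilon t)^n$. Hence for $0<b<n$,
$$\int_{D_{12}<t}D_{12}^{-b}\,d\sigma(\xi_2)\le C\varepsilon^nt^{n-b}.$$
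On the set $2^j\le D_*<2^{j+1}$, integrating leaf by leaf bounds the angular integral by
$$C\varepsilon^{n(p-1)}2^{j((p-1)(n-s)-s-\gamma|G'|)}.$$
As $(p-1)(n-s)-s=p(n-s)-n$ and $D_*\le3/\varepsilon$, the lemma follows. ∎

Fix a smooth radial function $\chi\ge0$, compactly supported in $B(0,1)$, with $\int\chi\,d\mu=1$. Put $\chi_x=\chi\circ\varphi_x$. Then $\int\chi_x\,d\mu(x)\equiv1$, so
$$V(1_A)=\int V(\chi_x1_A)\,d\mu(x).\tag{12}$$
The integrand is continuous in every $L^p(\mathbb P)$, so this integral commutes with $\Pi$ and with cumulants.

The sets $\varphi_x(B_r)$ are ellipsoids in $\mathbb B$ [R, 2.2.7], and so have bounded perimeter. Thus $\chi_x1_{B_r}$ is an $M$-test function at $x$, with $M$ independent of $x$ and $r$. It vanishes unless $x$ lies in the $1$-neighbourhood of $B_r$, which is a ball $B_{r'}$ with $1-r'^2\asymp\varepsilon$. We apply Lemma 9 on $B_{r'}$.

### Proof of Theorem 1

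*(a), (b).* Here $L<n$. Fix $0<\gamma<\min\{L/2,n-L\}$. By multilinearity, $\kappa_p(V_r)-\kappa_p(Q_r)$ is a sum of $p$ joint cumulants, each with one entry $V_r-Q_r$ and all other entries $V_r$ or $Q_r$. By (12), Proposition 8 and Lemma 9 with $|I|=1$,
$$|\kappa_p(V_r)-\kappa_p(Q_r)|\le C\varepsilon^{-n}\sum_{1\le2^j\le C/\varepsilon}2^{j(p(n-L)-n-\gamma/2)}.$$
This is $o(\varepsilon^{-p(n-L)})$ in case (a) and $O(\varepsilon^{-n})$ in case (b). Now apply Lemma 6.

*(c).* Choose $s$ with $n(1-1/p)<s<\min\{L,n\}$, and expand $\kappa_p(V_r)$ using (12). Tuples with $\max_id(x_1,x_i)\ge R$ have $\mathcal T\ge2R$. By Theorem 4 and Lemma 9, they contribute at most $Ce^{-2(L-s)R}\varepsilon^{-n}$ in absolute value. It therefore suffices to show that, for fixed $R$, $\varepsilon^n$ times the remaining contribution converges.

Put $\chi^R=\int_{B(0,R)}\chi_y\,d\mu(y)$. By invariance, the remaining contribution is
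$$\int_{B_{r'}}\kappa\big(V(\chi1_{A_x}),V(\chi^R1_{A_x}),\dots,V(\chi^R1_{A_x})\big)\,d\mu(x),\qquad A_x=\varphi_x(B_r).$$
The integrand is radial and bounded uniformly in $r$. For $x=(\sqrt{1-h\varepsilon},0,\dots,0)$,
$$A_x=\{z:\ h(1-|z|^2)>|1-\sqrt{1-h\varepsilon}\,z_1|^2\}.$$
For fixed $h$, its indicator converges almost everywhere to that of a horoball. So the integrand converges, by the remark after Lemma 5. Since $h$ is bounded below on $B_{r'}$, (11) and dominated convergence give the limit.

Finally, $c_2>0$ because $\operatorname{Var}V_r\ge\operatorname{Var}Q_r\ge c\varepsilon^{-n}$. ∎

### Proof of Theorem 2

*(a).* Let $p\ge3$. If $L>n/2$, Theorem 1 gives $\operatorname{Var}V_r\asymp\varepsilon^{-n}$ and $\kappa_p(V_r)=o(\varepsilon^{-np/2})$. If $L=n/2$, it gives $\operatorname{Var}V_r\asymp\varepsilon^{-n}\log(1/\varepsilon)$ and $\kappa_p(V_r)=O(\varepsilon^{-np/2})$. In both cases all normalised cumulants of order at least $3$ tend to $0$, and the method of moments applies.

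*(b).* Put $R_r=V_r-\mathbb EV_r-Q_r$. Choose $\gamma$ as above, so small that $\beta=n-L-\gamma/2>n/2$. Proposition 8 and Lemma 9 with $|I|=p$ give $|\kappa_p(R_r)|\le C_p\varepsilon^{-p\beta}$ for all $p\ge2$. Hence $\|R_r\|_p\le C_p\varepsilon^{-\beta}$. With Lemma 6,
$$\|\varepsilon^{n-L}(V_r-\mathbb EV_r)-W\|_p\le C_p\varepsilon^c,$$
where $c>0$ does not depend on $p$.

Taking $p$ large, the Borel–Cantelli lemma gives almost sure convergence along the radii $r_i$ with $\varepsilon_i=i^{-1/n}$. Along this sequence $\varepsilon_{i+1}/\varepsilon_i\to1$ and $\mathbb EV_{r_{i+1}}-\mathbb EV_{r_i}=O(1)$. Since $V_r$ is nondecreasing in $r$, the convergence extends to all $r\to1$.

*(c).* For $s>n/2$, the operator $K_s$ with kernel $\theta^s$ is bounded on $L^2(\mu)$. This is Schur's test, since [R, 1.4.10] gives
$$\int\theta(z,w)^s(1-|w|^2)^{n/2}d\mu(w)\le C(1-|z|^2)^{n/2}.$$

Let $A^+$ be the $1$-neighbourhood of $A$. For $x\in A^+$ we have $\mu(A\cap B(x,2))\ge1/M$, so Fubini's theorem gives $\mu(A^+)\le C\mu(A)$. Let $H$ be the operator on $L^2(A^+,\mu)$ with kernel $e^{-Ld}$. Since $e^{-2d}\le\theta$, we have $\|H\|_{HS}^2\le C\mu(A)$.

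Split the kernel at distance $R$ and fix $s\in(n/2,L)$. Then
$$\|H\|\le\mu(B(0,R))+Ce^{-(L-s)R}\mu(A)^{1/2},$$
so $\|H\|=o(\mu(A)^{1/2})$. By regularity, the $\chi_x1_A$ are test functions with a uniform constant. Theorem 4 and (12) give
$$|\kappa_p(V(1_A))|\le C\operatorname{tr}H^p\le C\|H\|^{p-2}\|H\|_{HS}^2 .$$
This is $O(\mu(A))$ for $p=2$ and $o(\mu(A)^{p/2})$ for $p\ge3$.

It remains to bound the variance from below. Define $\Delta$ by $dd^c\psi\wedge\omega^{n-1}=(\Delta\psi)\omega^n$. It is a positive multiple of the Laplace–Beltrami operator. Since the curvature is bounded above by a negative constant, $-\Delta\ge\lambda_0>0$ on $L^2(\mu)$ [Mc].

The operator $K_L$ is positive, because $\theta^L$ is the covariance of $|\hat f_j|^2$ when $L_j=L$. It commutes with the heat semigroup, as both kernels depend only on distance in a two-point homogeneous space. So for $\psi\in C_c^\infty$, (3) gives
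$$\operatorname{Var}V(\psi)\ge(\Lambda/L)^2\|K_L^{1/2}\Delta\psi\|^2=(\Lambda/L)^2\|\Delta K_L^{1/2}\psi\|^2\ge(\Lambda\lambda_0/L)^2\langle K_L\psi,\psi\rangle .$$
Letting $\psi\to1_A$ boundedly, we conclude that
$$\operatorname{Var}V(1_A)\ge c\iint_{A\times A}\theta^L\,d\mu\,d\mu\ge c'\mu(A).\qquad∎$$

## 6. Proof of Theorem 3

Fix $0<\tau<1$ and put $v_j=P_\tau\log|\hat f_j|^2-\mathbb E\log|\hat f_j|^2$. These are independent centred smooth fields, whose derivatives have locally bounded moments of all orders. Put $u=-\log\theta$. The covariance formula for logarithms of Gaussians [HKPV, Lemma 3.5.2] gives $\mathbb Ev_j(z)v_j(w)=\Phi_j(u)$, where
$$\Phi_j(u)=\sum_{m\ge1}\frac{\tau^{4m}e^{-mL_ju}}{m^2},\qquad\Phi_j''(u)=L_j^2\,\frac{\tau^4\theta^{L_j}}{1-\tau^4\theta^{L_j}} .$$

Averaging (2) over one function at a time gives
$$P_\tau V_r=\int_{B_r}\bigwedge_j(L_j\omega+dd^cv_j)\wedge\omega^{n-k}=\mathbb EV_r+\sum_{J\ne\emptyset}\Big(\prod_{j\notin J}L_j\Big)N_J,$$
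where $N_J=\int_{B_r}\bigwedge_{j\in J}dd^cv_j\wedge\omega^{n-|J|}$. By independence, the $N_J$ are centred and mutually orthogonal.

On $\mathbb B\times\mathbb B$ put $a=\partial_zu$ and $b=\partial_wu$. Since $\partial_z\partial_wu=0$, we have $\partial_z\partial_w\Phi_j(u)=\Phi_j''\,a\wedge b$. Choose $j_0\in J$, apply Stokes' theorem to that factor of $N_J$, square, and take expectations:
$$\mathbb EN_J^2=\frac1{(2\pi i)^2}\int_{\partial B_r\times\partial B_r}\Phi_{j_0}''\,a\wedge b\wedge\bigwedge_{j\in J\setminus\{j_0\}}dd^c_zdd^c_w\Phi_j(u)\wedge(\omega_z\wedge\omega_w)^{n-|J|}.$$

Only the class of $dd^c_zdd^c_w\Phi_j(u)$ modulo the ideal generated by $a$ and $b$ matters here. It is
$$dd^c_zdd^c_w\Phi_j(u)=\frac1{4\pi^2}\bar\partial_z\bar\partial_w(\Phi_j''\,a\wedge b)\equiv\Phi_j''\,(\omega_z\wedge\omega_w+\eta),\qquad\eta=\frac1{4\pi^2}\bar\partial_wa\wedge\bar\partial_zb .$$
We claim that for $0\le l\le n-1$,
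$$a\wedge b\wedge\eta^l\wedge(\omega_z\wedge\omega_w)^{n-1-l}=\binom{n-1}{l}^{-1}\theta^l\;a\wedge b\wedge(\omega_z\wedge\omega_w)^{n-1}.\tag{13}$$

By invariance it suffices to check (13) at $w=0$, $z=(t,0,\dots,0)$. There $a\wedge b$ is a multiple of $dz_1\wedge dw_1$, and
$$\eta=\Big(\frac i{2\pi}\Big)^2\sum_{j,m}dz_j\wedge d\bar z_m\wedge dw_m\wedge d\bar w_j .$$
Every term involving the index $1$ is killed by $a\wedge b$. In the directions $2,\dots,n$, the form $\omega_w$ is Euclidean and $\omega_z$ is $\theta^{-1}$ times the Euclidean form.

A nonzero term on the left of (13) selects $l$ of these indices for $\eta^l$. The total coefficient is therefore
$$\binom{n-1}l(l!)^2((n-1-l)!)^2\,\theta^{-(n-1-l)}.$$
Dividing by its value at $l=0$ proves (13).

At $z=r\xi$, $w=r\xi'$, with $\varsigma=\langle\xi,\xi'\rangle$, we have
$$\sum z_j\frac{\partial u}{\partial z_j}=\frac{\rho(1-\varsigma)}{\varepsilon(1-\rho\varsigma)},$$
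and the corresponding expression in $w$ is the complex conjugate. So by (4),
$$\frac1{(2\pi i)^2}\,a\wedge b\wedge(\omega_z\wedge\omega_w)^{n-1}=(\rho/\varepsilon)^{2n}\frac{|1-\varsigma|^2}{|1-\rho\varsigma|^2}\,d\sigma(\xi)\,d\sigma(\xi').$$

Expand $(\omega_z\wedge\omega_w+\eta)^{|J|-1}$, use (13), and sum over $J$. This gives the stated formula for $\operatorname{Var}P_\tau V_r$, with each $t^{L_j}$ in $\Psi$ replaced by $\tau^4t^{L_j}$. As $\tau\uparrow1$, we have $P_\tau V_r\to V_r$ in mean square, and the integrals converge monotonically. The exact formula follows.

Now let $L>n/2$. We have $\varepsilon^n\operatorname{Var}V_r=\Lambda^2\sum_s\psi_sG_r(s)$, where $\psi_s\ge0$, every $s\ge L$, and
$$G_r(s)=\rho^{2n}\varepsilon^{2s-n}\int_S\frac{|1-\xi_1|^2}{|1-\rho\xi_1|^{2s+2}}\,d\sigma(\xi).$$
For a single function of intensity $s$, the coefficient of $\tau^4$ above shows that $s^2G_r(s)=\varepsilon^n\operatorname{Var}Q_r$. Reading (6) as a Riemann sum,
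$$G_r(s)\to\frac{\Gamma(n)}{\Gamma(s)^2}\int_0^\infty y^{2s-n-1}e^{-2y}\Big(1-\frac ys\Big)^2dy=\frac{\Gamma(n)\Gamma(2s-n)(2s+n(n-1))}{2^{2s-n+2}\,\Gamma(s+1)^2}.$$

For $n\ge2$, the coordinate $\xi_1$ has density $\frac{n-1}\pi(1-|\xi_1|^2)^{n-2}$ with respect to area $dm$ on the disc. The substitution $\xi_1=1-\varepsilon y/\rho$ gives
$$\rho^{2-n}G_r(s)=\frac{n-1}\pi\int_{2\operatorname{Re}y>\varepsilon|y|^2/\rho}\frac{|y|^2}{|1+y|^{2s+2}}\Big(2\operatorname{Re}y-\frac{\varepsilon}{\rho}|y|^2\Big)^{n-2}dm(y).$$
This increases with $r$, so the limit may be taken term by term, which gives the formula for $c_2$. For $n=1$, necessarily $k=1$, and the formula for $c_2$ is Buckley's [B]. ∎
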